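\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amscd,cite}
\renewcommand{\thesection}{\Roman{section}}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bx}{\bar x}
\newcommand{\bt}{\bar t}
\newcommand{\bV}{\overline V}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sch}{Schr\"o\-ding\-er}
\newcommand{\QED}{\quad Q.E.D.}

\title{On real wavefunctions and the Darboux transformation\\
for the time-dependent \sch{} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Finkel, Gonz\'alez-L\'opez, Kamran
and Rodr\'\i guez that two real potentials related by a Darboux
transformation for the time-dependent \sch{} equation (TDSE) become a
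stationary Darboux pair after a point transformation. We choose the point
transformation that removes the phase of the solution generating the
Darboux transformation. That solution is then real, and a real nodeless
solution of a TDSE with real potential forces the potential to be
time-independent. The transport equation integrated in earlier proofs
does not have to be solved, and the time-dependent potentials do not have
to be computed. The argument extends to solutions with nodes, as we
illustrate with the Airy packet.
\end{abstract}

\noindent PACS numbers:\enspace 03.65.-w, 03.65.Ge

\section{Introduction}

The Darboux transformation, \cite{Da82}, is a standard source of solvable
potentials, both for the stationary \sch{} equation and for the
time-dependent one (TDSE), \cite{MS91}. In the time-dependent case it
usually turns a real potential into a complex one. Bagrov and Samsonov,
\cite{BS96b}, found that the new potential can be real only when the
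generating solution has a phase which is at most quadratic in the space
variable.

Quadratic phases also occur in the point transformations which take one
TDSE into another. These include Niederer's map between the free particle
and the oscillator, \cite{Ni73}; for their general form
see~\cite{BS96, FGKR99, ADW25}. Finkel, Gonz\'alez-L\'opez, Kamran and
Rodr\'\i guez, \cite{FGKR99}, proved that such a transformation reduces
every real time-dependent Darboux pair to a stationary one. Cannata,
Ioffe, Junker and Nishnianidze, \cite{CIJN99}, obtained the same result
and related it to a second-order symmetry operator; see also the
review~\cite{AC04}.

These two proofs, the only ones we know, follow the same plan. The
equation for the logarithm of the generating solution is split into a
transport equation and a formula for the potential. The general solution
of the former is found and substituted into the latter. Finally, the
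resulting expression is matched, term by term, with the effect of a point
transformation on a potential.

Our aim is to replace all of these steps by one familiar fact: a real
solution of a TDSE with real potential does not depend on time. This is
the case of zero current in Madelung's continuity equation, \cite{Ma27}.
The theorem and the point transformation we use are those
of~\cite{FGKR99}, where it is also noted, as a consequence of the proof,
that the generating solution is mapped to a stationary eigenfunction. Our
contribution is to observe that the transformed solution is real
\emph{by construction}, and that its reality alone implies the theorem.

Section~\ref{sec.gen} defines the two kinds of transformation and
verifies the only property of point transformations that we need, so that
no result is taken on trust from the literature. Section~\ref{sec.main}
contains the proof of the theorem and of its corollary on Darboux pairs,
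followed by an example. Section~\ref{sec.con} collects some final
comments.

\section{General background}\label{sec.gen}

We consider the TDSE
\begin{equation}\label{TDSE}
(i\partial_t+\partial_x^2-V)\,\psi=0
\end{equation}
with a real potential $V(x,t)$. All functions are smooth, $x\in\RR$, and
$t$ ranges over an open interval containing $t_0$; other domains are
treated in the same way, \cite{fn1}. A dot stands for $d/dt$, and a bar
marks a transformed quantity, never a complex conjugate.

Let $e^{-\chi}$ solve the TDSE with potential $V_0$. The \emph{Darboux
transformation} generated by $\chi$ is the map
$(\psi,V_0)\mapsto(L\psi,V_1)$ defined by
\begin{equation}\label{darboux}
L=L_1(t)\,(\partial_x+\chi_x)\,,\qquad
V_1=V_0+2\chi_{xx}+i\dot L_1/L_1\,.
\end{equation}
As in~\cite{FGKR99}, we normalize $L_1$ to be positive with $L_1(t_0)=1$;
a phase in $L_1$ would merely add a real function of $t$ to $V_1$. Then
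$V_1$ is real exactly when
\begin{equation}\label{L1}
\dot L_1/L_1=-2\im\chi_{xx}\,.
\end{equation}
Since $L_1$ depends only on $t$, this can be arranged if and only if
$\chi$ obeys the \emph{reality condition} of~\cite{BS96b},
\begin{equation}\label{real}
\im\chi_{xxx}=0\,.
\end{equation}

Given real functions $A(t)$, $B(t)$ and $C(t)>0$, put
\begin{equation}\label{theta}
\theta=\frac14\Big(\frac{\dot C}{C}\,x^2-2C\dot B\,x+A\Big)\,,\qquad
g=C^{-1/2}e^{i\theta}\,.
\end{equation}
The associated \emph{form-preserving point transformation} is
\begin{equation}\label{point}
\bx=\frac xC+B\,,\quad
\bt=\int_{t_0}^t\frac{ds}{C^2(s)}\,,\quad
\bpsi=\frac\psi g\,,\quad
\bV=C^2\,(V+\theta_t+\theta_x^2)\,.
\end{equation}
This is the transformation of~\cite{BS96, FGKR99}, with the potential
written as in~\cite{ADW25}. The property we need is the following well
known one: \emph{$\bV$ is real, and if $\psi$ solves~\eqref{TDSE} then
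$\bpsi$ solves the TDSE in $(\bx,\bt)$ with potential $\bV$.}

The reality of $\bV$ is evident. For the second assertion, Leibniz's rule
gives the operator identity
$$
g^{-1}(i\partial_t+\partial_x^2-V)\,g
=i(\partial_t+2\theta_x\partial_x)+\partial_x^2-C^{-2}\,\bV
+i\Big(\theta_{xx}-\frac{\dot C}{2C}\Big)\,.
$$
The last term is zero by~\eqref{theta}. Since
$2\theta_x=\dot Cx/C-C\dot B$, the vector field
$\partial_t+2\theta_x\partial_x$ sends $\bx$ to $0$ and $\bt$ to
$C^{-2}$, so it equals $C^{-2}\partial_{\bt}$. Likewise
$\partial_x=C^{-1}\partial_{\bx}$. The right-hand side is therefore
$C^{-2}(i\partial_{\bt}+\partial_{\bx}^2-\bV)$, as required.

\section{The reality condition and real wavefunctions}\label{sec.main}

We can now prove the main result of~\cite{FGKR99}.

\medskip
\noindent{\bf Theorem.} Suppose that the TDSE with real potential
$V_0(x,t)$ has a solution $e^{-\chi}$ with $\im\chi_{xxx}=0$. Then some
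point transformation~\eqref{point} takes $V_0$ to a time-independent
potential $\bV_0(\bx)$.

\smallskip
\noindent{\em Proof.} By hypothesis $\im\chi=a(t)x^2+b(t)x+c(t)$. We make
$\theta=-\im\chi$ in~\eqref{theta} by taking
\begin{equation}\label{CBA}
C=e^{-4\int_{t_0}^t a}\,,\qquad B=2\int_{t_0}^t\frac bC\,,\qquad A=-4c\,.
\end{equation}
The transform $\phi=e^{-\chi}/g=C^{1/2}e^{-\re\chi}$ of our solution is
then real and positive, and it satisfies
\begin{equation}\label{key}
i\phi_{\bt}=-\phi_{\bx\bx}+\bV_0\,\phi\,.
\end{equation}
The left-hand side is purely imaginary and the right-hand side is real,
so both vanish. Hence $\phi$ depends on $\bx$ alone, and so does
$\bV_0=\phi''/\phi$.\QED

\medskip
Writing $\phi=e^{-F(\bx)}$, we get $\bV_0={F'}^2-F''$. The function $F$
generates the stationary Darboux transformation $\overline\cD$, which acts
on wavefunctions by $\partial_{\bx}+F'$ and adds $2F''$ to the potential.
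The second half of the result of~\cite{FGKR99} follows at once.

\medskip
\noindent{\bf Corollary.} Let the real potentials $V_0$ and $V_1$ be
related by the Darboux transformation $\cD$ given by~\eqref{darboux}, and
let $\cT$ be the point transformation determined by~\eqref{CBA}. Then
$\cT\circ\cD=\overline\cD\circ\cT$, both on wavefunctions and on
potentials. In particular, the following diagram commutes:
$$
\begin{CD}
V_0(x,t)@>\cT>>{F'}^2-F''\\
@V\cD VV @VV\overline\cD V\\
V_1(x,t)@>>\cT>{F'}^2+F''
\end{CD}
$$

\noindent{\em Proof.} Since $V_1$ is real, \eqref{L1} and~\eqref{real}
hold. Thus the Theorem applies, and $L_1=C$ by~\eqref{CBA}. From
$C\partial_x=\partial_{\bx}$ and $e^{-\chi}=g\,e^{-F}$ we obtain, as
operators,
$$
L=e^{-\chi}\,\partial_{\bx}\,e^{\chi}
=g\,e^{-F}\,\partial_{\bx}\,e^{F}g^{-1}
=g\,(\partial_{\bx}+F')\,g^{-1}\,,
$$
which is the assertion for wavefunctions. For the potentials,
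eqns.~(\ref{darboux},\ref{L1},\ref{point}) and
$\re\chi=F+\frac12\log C$ give
$$
\bV_1-\bV_0=C^2(V_1-V_0)=2C^2\re\chi_{xx}=2F''\,.\QED
$$

\noindent{\em Remark.} The proof of the Theorem does not use the equation
satisfied by the logarithm of the solution, and for this reason it
tolerates nodes. In fact, \emph{a real potential $V_0$ can be made
time-independent by a transformation~\eqref{point} if and only if its
TDSE has a solution $Re^{i\theta}\not\equiv0$ with $R$ real and $\theta$
a real polynomial in $x$ of degree at most two.}

Indeed, given such a solution, remove its phase as before. Then
\eqref{key} yields $\phi=\phi(\bx)$ and $\phi''=\bV_0\phi$, whence
$\phi\,\partial_{\bt}\bV_0=0$. The zeros of $\phi$ are isolated, because
for fixed $\bt$ it is a nontrivial solution of a linear second-order
ordinary differential equation. By continuity $\partial_{\bt}\bV_0=0$
everywhere. Conversely, if $\bV_0=\bV_0(\bx)$, any nontrivial real
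solution of $\phi''=\bV_0\phi$ provides a solution $g\phi$ of the
required form.

\medskip
\noindent{\bf Example.} The free TDSE ($V_0=0$) is solved by the Airy
packet of Berry and Balazs, \cite{BB79},
$$
\psi=\Ai(x-t^2)\,e^{i(tx-2t^3/3)}\,,
$$
which has infinitely many nodes. Its phase is removed by taking $C=1$,
$B=-t^2$ and $A=-8t^3/3$, so that $\bx=x-t^2$ and $\phi=\Ai(\bx)$. The
Remark then recovers the well-known linear potential
$\bV_0=\Ai''/\Ai=\bx$. To the right of the largest node, the Darboux
transformation generated by $\psi$ produces
$V_1=-2(\log\Ai)''(x-t^2)$. By the Corollary, the same change of frame
takes $V_1$ to the stationary potential
$\bV_1=\bx-2(\log\Ai)''(\bx)$.

\section{Conclusions}\label{sec.con}

The phases allowed by the reality condition are exactly those that a
form-preserving point transformation can remove, and a solution whose
phase has been removed is stationary. We have shown that these two facts
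suffice to reduce any real time-dependent Darboux pair to a stationary
one. The only calculation involved is the chain rule check that
\eqref{point} preserves the TDSE, a fact on which the earlier proofs rely
as well. Of the transformed potential, the proof of the Theorem uses
nothing but its reality.

The decisive step is the separation of the two sides of~\eqref{key},
which is made possible by the factor $i$. No such step is available for a
real diffusion equation. This agrees with the observation
in~\cite{FGKR99, CIJN99} that Darboux transformations for equations of
Fokker--Planck type escape the reduction, which the authors
of~\cite{CIJN99} attribute to the absence of time-reversal symmetry.

\begin{thebibliography}{99}
\bibitem{Da82} G.~Darboux, C.~R. Acad. Sci. Paris {\bf 94}, 1456 (1882).

\bibitem{MS91} V.~B. Matveev and M.~A. Salle, {\em Darboux
Transformations and Solitons} (Springer, Berlin, 1991).

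\bibitem{BS96b} V.~G. Bagrov and B.~F. Samsonov, Phys. Lett. A
{\bf 210}, 60 (1996).

\bibitem{Ni73} U.~Niederer, Helv. Phys. Acta {\bf 46}, 191 (1973).

\bibitem{BS96} G.~Bluman and V.~Shtelen, J. Phys. A {\bf 29}, 4473
(1996).

\bibitem{FGKR99} F.~Finkel, A.~Gonz\'alez-L\'opez, N.~Kamran and
M.~A. Rodr\'\i guez, {\em On form-preserving transformations for the
time-dependent \sch{} equation}, J. Math. Phys. {\bf 40}, 3268 (1999);
arXiv:math-ph/9809013.

\bibitem{ADW25} M.~Amin, M.~Daub and M.~A. Walton, {\em Form-preserving
transformations of wave and Wigner functions}, arXiv:2510.21949.

\bibitem{CIJN99} F.~Cannata, M.~Ioffe, G.~Junker and D.~Nishnianidze,
{\em Intertwining relations of non-stationary \sch{} operators},
J. Phys. A {\bf 32}, 3583 (1999); arXiv:quant-ph/9810033.

\bibitem{AC04} A.~A. Andrianov and F.~Cannata, {\em Nonlinear
supersymmetry for spectral design in quantum mechanics},
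arXiv:hep-th/0407077.

\bibitem{Ma27} E.~Madelung, Z. Phys. {\bf 40}, 322 (1927).

\bibitem{fn1} The proofs of the Theorem and the Corollary apply on any
connected open set whose sections $t=\text{const.}$ are intervals, and
give $\partial_{\bt}\phi=\partial_{\bt}\bV_0=\partial_{\bt}\bV_1=0$ on
its image. These functions thus depend locally on $\bx$ alone. They do so
globally whenever the lines $\bx=\text{const.}$ meet the image in
intervals. This is automatic when $x$ ranges over $\RR$, since the image
is then a strip, and it also holds on the half-line $x>0$ when $B=0$.

\bibitem{BB79} M.~V. Berry and N.~L. Balazs, Am. J. Phys. {\bf 47}, 264
(1979).
\end{thebibliography}
\end{document}
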